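\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Restriction norms of Gritsenko lifts in even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the $L^2$ norm of a Gritsenko lift on $O(2,n)$ along Heegner divisors, for every Hecke eigenform of large weight and every even $n\geq 4$. On a divisor fixed by a symmetry of the form, the normalized norm tends to $2$. This is the value conjectured by Liu and Young for $n=3$, a case that we do not settle.
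\end{abstract}

\maketitle

\section{Introduction}

\subsection{The restriction of an orthogonal modular form}
Let $L$ be a positive definite even lattice of rank $r\geq 1$. Put $Q(x)=\frac12(x,x)$ and $V=L\otimes\Q$. The symmetric domain of $O(2,r+2)$ can be realized as
\[
\cH_V=\{(\tau,z,\tau')\in\HH\times V_\C\times\HH:\ \Delta>0\},\qquad
\Delta=\im(\tau)\im(\tau')-Q(\im z).
\]
Throughout we write $\tau=u+iv$. If $F_1,F_2$ are cusp forms of weight $\ell$ on $\cH_V$, then $\langle F_1,F_2\rangle$ is the mean value of $F_1\overline{F_2}\Delta^\ell$ on an arithmetic quotient. All Petersson products in this paper are taken with respect to probability measures, so they do not depend on the choice of the group.

A subspace $W\subset V$ gives a subdomain $\cH_W\subset\cH_V$, defined by $z\in W_\C$. Its image in the quotient is a special subvariety, and is called a Heegner divisor when $W$ is a hyperplane. We want to know the size of
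\[
N_W(F)=\frac{\langle F|_W,F|_W\rangle}{\langle F,F\rangle},
\]
where $F|_W$ is the restriction of $F$ to $\cH_W$, and in particular whether it can be zero.

For $L=\Z$ and $Q(x)=x^2$, the domain $\cH_V$ is Siegel's half space of degree two, and $W=0$ gives the diagonal $\HH\times\HH$. Liu and Young \cite{LY} conjectured that in this case $N_W(F)\to2$ as $F$ runs through the Saito--Kurokawa lifts of Hecke eigenforms. Using Ichino's formula \cite{Ic}, they proved this on average over the form and the weight. Blomer, Khan and Young \cite{BKY} removed the average over the weight. For an individual lift, Anamby and Das \cite{AD1} obtained the bound $\ell^{1-1/210+\varepsilon}$, and they studied lifts with level in \cite{AD2}. The fourth moment conjecture of \cite{BKY} is the same prediction one dimension lower. It says that $f(\tau)f(\tau')$ has normalized norm $2+o(1)$ on the curve $\tau=\tau'$.

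Thus there are two conjectures about individual eigenforms, in dimensions $2$ and $3$. We prove the corresponding statement, unconditionally and with no exceptional forms, in every even dimension from $4$ on.

\subsection{Gritsenko lifts}\label{sec:lifts}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\R)$ and a function $\phi$ on $\HH\times V_\C$, set
\[
(\phi|\gamma)(\tau,z)=(c\tau+d)^{-\ell}\,e\Big(\frac{-cQ(z)}{c\tau+d}\Big)\,\phi\Big(\gamma\tau,\frac z{c\tau+d}\Big).
\]
Let $J_{\ell,L}$ be the space of Jacobi cusp forms of weight $\ell$ and index $L$. Its elements are invariant under $SL_2(\Z)$ and have a theta expansion
\begin{equation}\label{eq:theta}
\phi(\tau,z)=\sum_{x\in V}h_x(\tau)\,e\big(Q(x)\tau+(x,z)\big).
\end{equation}
The coefficient $h_x$ vanishes unless $x$ lies in the dual lattice $L^\#$, and depends only on $x$ modulo $L$. It is a cusp form of weight
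\[
k=\ell-r/2
\]
for a group $\Gamma(q)$ depending only on $L$. We always assume $k\geq3$. The lift of $\phi$ is
\begin{equation}\label{eq:lift}
F_\phi(\tau,z,\tau')=\sum_{m\geq1}\phi_m(\tau,z)e(m\tau'),\qquad
\phi_m=m^{\ell-1}\sum_{ad=m}\ \sum_{b\bmod d}d^{-\ell}\phi\Big(\frac{a\tau+b}d,az\Big).
\end{equation}

\begin{theorem}[{\cite{Gr}; see \cite[\S3.2]{Ma} for cuspidality in this generality}]
The function $F_\phi$ is a cusp form of weight $\ell$ for an arithmetic subgroup of $O(2,r+2)$ that depends only on $L$.
\end{theorem}

For $L=\Z$ this is the Saito--Kurokawa lift as presented in \cite{EZ}. Write $\phi^W$ for the restriction of $\phi$ to $z\in W_\C$. Then $\phi^W\in J_{\ell,L\cap W}$, and \eqref{eq:lift} shows that $F_\phi|_W$ is the lift of $\phi^W$.

Now let $r$ be even, so that $k$ is an integer. Given a newform $f$ of weight $k$, let $\cS(f)$ be the span of the functions $f_\chi(a\tau)$, where $a\in\Q_{>0}$ and $f_\chi$ is the newform attached to the twist of $f$ by a Dirichlet character $\chi$. By newform theory, $\cS(f)$ is stable under $SL_2(\Q)$. We call $\phi\neq0$ and $F_\phi$ \emph{eigenforms attached to $f$} if every $h_x$ lies in $\cS(f)$.

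This agrees with the usual notion. Indeed, $\phi$ is an eigenfunction of almost all Hecke operators on $J_{\ell,L}$ exactly when the newforms occurring in the $h_x$ share the values $|\lambda(p)|$ for almost all $p$. Such newforms are twists of one another \cite[Theorem 4.1.2]{Ra}.

\subsection{Size of the $L^2$ norm}
If $W$ is a hyperplane, let $\iota$ be the reflection in $W$, and put $F^\iota(\tau,z,\tau')=F(\tau,\iota z,\tau')$. We do not assume that $\iota$ preserves $L$. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix a lattice $L$ of even rank and a hyperplane $W\subset V$. As $\ell\to\infty$, we have
\[
N_W(F)=(1+o(1))\Big(1+\frac{\langle F,F^\iota\rangle}{\langle F,F\rangle}\Big),
\]
uniformly over all eigenforms $F=F_\phi$ with $\phi\in J_{\ell,L}$. In particular, $N_W(F)\sim2$ if $F^\iota=F$.
\end{theorem}

The case nearest to that of \cite{LY} is $L=\mathcal O_K$, the ring of integers of an imaginary quadratic field with its norm form. Here $\cH_V$ is the Hermitian half space of degree two, and $F_\phi$ is a Hermitian Maass lift \cite{Kr}. The line $W=\Q$ gives the Siegel half space. Ichino and Ikeda \cite{II} expressed the periods of this restriction through central values of triple product $L$-functions.

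\begin{corollary}\label{cor:two}
As $F$ runs through the eigenforms and $\ell\to\infty$, the following hold.
\begin{enumerate}
\item For a fixed field $K$, the Hermitian Maass lifts of even weight satisfy $N_W(F)\to2$ on the Siegel half space.
\item If $r$ is even and $W=e^\perp$, where $e\in L$ and $Q(e)=1$, then $N_W(F)\to2$.
\item If $L$ is unimodular and $W=e^\perp$, where $e\in L$ and $Q(e)=p$ is prime, then
\[
N_W(F)=2-\frac{1-p^{-1}}{(1-p^{-2-r/2})(1-p^{-2-r})L_p(1+r/2,\Ad f)}+o(1).
\]
\end{enumerate}
\end{corollary}

Part (3) shows that, without the symmetry, the answer depends on the Hecke eigenvalues. Boundedness itself is special to codimension one.

\begin{theorem}\label{thm:codim}
Fix $L$ of even rank $r$ and a subspace $W$ of codimension $c$, where $2\leq c\leq r-1$. Every eigenform $F$ attached to $f$ satisfies
\[
N_W(F)\ll\log k\quad(c=2),\qquad N_W(F)\ll\frac{k^{c/2-1}}{L(1,\Ad f)}\quad(c\geq3).
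\]
If $L$ is unimodular and $k$ is large, the matching lower bounds also hold.
\end{theorem}

In place of central $L$-values we use a formula for the norm of an arbitrary lift. Put
\[
\gamma_d=\begin{pmatrix}d&0\\0&d^{-1}\end{pmatrix},\qquad
\psi(d)=d\prod_{p\mid d}(1+p^{-1}),\qquad c_\ell=\frac{\zeta(2)\Gamma(\ell)}{(4\pi)^\ell}.
\]

\begin{theorem}\label{thm:norm}
Let $L$ have any rank $r\geq1$, and let $\phi,\phi'\in J_{\ell,L}$. Then
\begin{equation}\label{eq:norm}
\langle F_\phi,F_{\phi'}\rangle=c_\ell\sum_{d\geq1}\frac{\psi(d)}d\langle\phi|\gamma_d,\phi'\rangle,
\end{equation}
and the series converges absolutely. Moreover $\langle F_\phi,F_\phi\rangle\asymp_L c_\ell\|\phi\|^2$.
\end{theorem}

This is a form of the Rallis inner product formula, and our proof follows the method of Kohnen and Skoruppa \cite{KS}; compare also \cite{Su}. What matters here is that $\phi$ need not be an eigenform and that $c_\ell$ does not depend on $L$.

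\begin{proof}[Proof of Corollary \ref{cor:two}]
In (1), $\iota$ is complex conjugation. For $x\in L^\#$ we have $x+\iota x=(x,1)\in\Z$, so $h_{\iota x}=h_{-x}=(-1)^\ell h_x$. In (2), $\iota x=x-(x,e)e\equiv x\pmod L$ for $x\in L^\#$. In both cases $F^\iota=F$.

In (3), we may take $h_x=f$ for all $x\in L$, with $f$ of level one. For $x\in L$ we have $dx\in\iota L$ if and only if $p\mid d(x,e)$. Since $e$ is primitive, $(x,e)$ is equidistributed modulo $p$. By \eqref{eq:ipd} below, $\langle\phi|\gamma_d,\phi^\iota\rangle$ therefore equals $\langle\phi|\gamma_d,\phi\rangle$ when $p\mid d$, and equals $p^{-1}\langle\phi|\gamma_d,\phi\rangle$ otherwise. The same formula and the Hecke relations show that
\[
\frac{\psi(d)}{d}\frac{\langle\phi|\gamma_d,\phi\rangle}{\|\phi\|^2}
=\prod_{p^j\| d}\frac{\lambda_f(p^{2j})-p^{-1}\lambda_f(p^{2j-2})}{p^{j(1+r/2)}}.
\]
The Euler factor at $p$ of the sum over $d$ is
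\[
Z_p=(1-p^{-2-r/2})(1-p^{-2-r})L_p(1+r/2,\Ad f).
\]
Applying \eqref{eq:norm} to the lattice $L\cap\iota L$ gives $\langle F,F^\iota\rangle/\langle F,F\rangle=(Z_p-1+p^{-1})/Z_p$.
\end{proof}

\subsection{Nonvanishing of the $L^2$ norm}
A form with $F^\iota=-F$ vanishes on $\cH_W$ for trivial reasons. For eigenforms of large weight there is no other way to vanish.

\begin{corollary}\label{cor:nonvanishing}
Let $L$ have even rank and let $W$ be a hyperplane. There is an $\ell_0(L,W)$ such that an eigenform $F$ of weight $\ell\geq\ell_0$ vanishes identically on $\cH_W$ if and only if $F^\iota=-F$. In particular, for fixed $K$, no Hermitian Maass eigenform of large even weight vanishes on the Siegel half space.
\end{corollary}

\begin{proof}
The second factor in Theorem \ref{thm:main} equals $\|F+F^\iota\|^2/(2\|F\|^2)$.
\end{proof}

Liu and Young showed by counting dimensions that asymptotically at least half of the Saito--Kurokawa eigenforms have nonzero restriction. Counting cannot give Corollary \ref{cor:nonvanishing}. If $K$ has discriminant $-D$ and $\ell$ is even, then $\dim J_{\ell,\mathcal O_K}\geq(D+1)\ell/24+O_D(1)$, while $\dim J_{\ell,\Z}=\ell/6+O(1)$. So the lifts vanishing on the Siegel half space form a subspace of relative dimension at least $1-4/(D+1)-o(1)$. For large $\ell$ this subspace contains no eigenform.

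\subsection{Sketch of proof of Theorem \ref{thm:main}}
Since $F|_W$ is again a lift, Theorem \ref{thm:norm} applies to both the numerator and the denominator of $N_W(F)$, and we compare the two series term by term. Restriction to $W$ multiplies the forms $h_x$ by unary theta series. So the terms to be evaluated are
\[
\langle g_1\theta_1,g_2\theta_2\rangle,\qquad g_1,g_2\in\cS(f),
\]
where $\theta_1,\theta_2$ are fixed.

By Poisson summation, $v^{1/2}\theta_1\overline{\theta_2}$ is a constant plus a sum of incomplete Eisenstein series. The constant produces the term $1$ in Theorem \ref{thm:main}. The mean value of the Eisenstein part produces the term involving $\iota$. To replace the Eisenstein part by its mean, we need the mass of every $g\in\cS(f)$ to be spread evenly over horocycles. We also need control high in the cusps, because the test function grows like $v^{1/2}$.

Two of these ideas come from earlier work. The Eisenstein expansion of a product of unary theta series, and its use together with mass equidistribution, are due to Nelson \cite{N1,N2}. The equidistribution is proved by the method of Holowinsky and Soundararajan \cite{HS}. We give the details because we need it for linear combinations of twists and oldforms, and for unbounded test functions.

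The argument does not reach odd $r$, and so it does not prove the conjecture of \cite{LY} itself. For odd $r$ the $h_x$ have half-integral weight and their coefficients are not multiplicative. Mass equidistribution for such forms is known under the generalized Riemann hypothesis \cite{LR}. For $r=1$ there is a second difficulty, since the restriction has rank $0$, where Theorem \ref{thm:norm} does not apply.

\section{Useful formulas}

Implied constants may depend on $L$, $W$, $q$, $\varepsilon$ and any fixed test function. They never depend on the weight or on $f$.

\subsection{Inner products of Jacobi forms}
Call a function on a rational vector space \emph{periodic} if it is supported on a lattice and invariant under translation by a lattice $\Lambda$. For a periodic function $\alpha$ on $V$, put
\[
\cM_x\,\alpha(x)=\frac1{\vol(V_\R/\Lambda)}\sum_{x\in V/\Lambda}\alpha(x),
\]
where the Haar measure is normalized by $\int_{V_\R}e^{-4\pi Q(x)}dx=1$. This mean does not depend on $\Lambda$, and it is compatible with orthogonal direct sums.

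Let $\phi,\phi'$ be series of the shape \eqref{eq:theta} whose coefficients $h_x,h'_x$ are periodic in $x$. Define $\langle\phi,\phi'\rangle$ as the mean value of $\phi\overline{\phi'}v^\ell e^{-4\pi Q(\im z)/v}$. It is unchanged when both forms are slashed by the same matrix. Write $\im z=v\eta$. Averaging over $\re z$ leaves
\[
v^\ell\sum_xh_x(\tau)\overline{h'_x(\tau)}\,e^{-4\pi vQ(x+\eta)}.
\]
Averaging over $\eta$ and then over $\tau$, we obtain
\begin{equation}\label{eq:ip}
\langle\phi,\phi'\rangle=\cM_x\langle h_x,h'_x\rangle.
\end{equation}
The coefficient of $\phi|\gamma_d=d^\ell\phi(d^2\tau,dz)$ at $dx$ is $d^{r/2}h_x|\gamma_d$, where $h|\gamma_d=d^kh(d^2\tau)$. Hence
\begin{equation}\label{eq:ipd}
\langle\phi|\gamma_d,\phi'\rangle=d^{-r/2}\cM_x\langle h_x|\gamma_d,h'_{dx}\rangle.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $L$ have rank $r\geq1$. There are numbers $\epsilon_d=\epsilon_d(L)\geq0$ with $\sum_d\epsilon_d<\infty$ such that, for all $\ell$ and all $\phi,\phi'\in J_{\ell,L}$,
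\[
\frac{\psi(d)}d|\langle\phi|\gamma_d,\phi'\rangle|\leq\epsilon_d\|\phi\|\|\phi'\|.
\]
\end{lemma}

\begin{proof}
We may assume $4\mid q$. Write $d=d_0d_1$, where $d_0\mid q^\infty$ and $(d_1,q)=1$. Let $g,g'\in S_k(\Gamma(q))$. The form $g|\gamma_{d_0}$ has the same norm as $g$, and its level $qd_0^2$ is prime to $d_1$.

At this level, slashing by $\gamma_{d_1}$ and then projecting orthogonally is the same as averaging over the double coset of $\gamma_{d_1}$. This is a normal Hecke operator. Its eigenvalues are $O(d_1^{-1+\varepsilon})$, uniformly in the weight and the level, by Deligne's bound. When $k$ is half-integral, Deligne's bound is applied to the Shimura lifts \cite{Sh}, which are cuspidal because $k\geq3$. Thus
\[
\langle g|\gamma_d,g'\rangle\ll d_1^{-3/4}\|g\|\|g'\|.
\]
By \eqref{eq:ip} we have $\|h_x\|\ll\|\phi\|$. So \eqref{eq:ipd} allows us to take $\epsilon_d$ to be a constant multiple of $\psi(d)d^{-3/2}d_1^{-3/4}$, which is summable.
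\end{proof}

\subsection{Fourier coefficients}
Let $k$ be an integer, and put $\cS_q(f)=\cS(f)\cap S_k(\Gamma(q))$. This space is stable under $SL_2(\Z)$. If $g\in\cS_q(f)$, then $g(q\tau)$ is a form on $\Gamma_1(q^2)$. It is therefore a linear combination of forms $f_i(d\tau)$, where $d\mid q^2$ and the $f_i$ are distinct newforms of level dividing $q^2$, all twists of $f$.

Replacing $f$ by one of the $f_i$, we assume that its level divides $q^2$. Each $f_i$ is then the twist of $f$ by a character modulo $q^2$, so there are $O(1)$ of them. Let $\lambda_f$ and $\lambda_i$ be the Hecke eigenvalues, normalized to be bounded by the divisor function $\sigma_0$. Put $\cL_f=L(1,\Ad f)$.

Define $a(n)$ by
\begin{equation}\label{eq:fourier}
v^{k/2}g(\tau)=\sum_{n\geq1}\frac{a(n)}{\sqrt n}\,G_k\Big(\frac{4\pi nv}q\Big)^{1/2}e\Big(\frac{nu}q\Big),
\qquad G_k(x)=\frac{x^ke^{-x}}{\Gamma(k)}.
\end{equation}
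The mean square of $g$ along a horocycle is
\begin{equation}\label{eq:C}
C_g(v):=\frac1q\int_0^qv^k|g(u+iv)|^2du=\sum_{n\geq1}\frac{|a(n)|^2}nG_k\Big(\frac{4\pi nv}q\Big).
\end{equation}
With $D_g(s)=\sum|a(n)|^2n^{-s}$, we have for $\re s>0$
\begin{equation}\label{eq:mellin}
\int_0^\infty C_g(v)v^s\frac{dv}v=D_g(1+s)\Big(\frac q{4\pi}\Big)^s\frac{\Gamma(k+s)}{\Gamma(k)}.
\end{equation}
By Rankin--Selberg theory, $D_g$ has a simple pole at $s=1$ with residue $\|g\|^2$.

\begin{lemma}\label{lem:coeff}
For $g\in\cS_q(f)$ we have
\[
a(n)=\sum_i\sum_{d\mid(n,q^2)}c_{i,d}\lambda_i(n/d),\qquad c_{i,d}\ll\|g\|\cL_f^{-1/2}.
\]
Consequently $a(n)\ll\|g\|\cL_f^{-1/2}b(n)$, where $b$ is the multiplicative function with $b(p^j)=|\lambda_f(p^j)|$ for $p\nmid q$ and $b(p^j)=j+1$ for $p\mid q$.
\end{lemma}

\begin{proof}
The parts of $g$ belonging to different $f_i$ are orthogonal, so we may suppose that only one $i$ occurs. For $d\mid q^2$ and $(m,q)=1$ we then have $a(dm)=a(d)\lambda_i(m)$. Keeping only these terms of $D_g$ gives
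\[
\|g\|^2\geq\frac{|a(d)|^2}d\operatorname*{Res}_{s=1}\sum_{(m,q)=1}\frac{|\lambda_f(m)|^2}{m^s}\gg|a(d)|^2\cL_f.
\]
The $c_{i,d}$ are recovered from the $a(d)$, $d\mid q^2$, by a unipotent triangular system of bounded size with bounded entries.
\end{proof}

The function $L(s,\Ad f)$ is automorphic on $GL_3$ \cite{GJ}. It has bounded conductor and analytic conductor $\asymp k^2$. It is cuspidal unless $f$ has complex multiplication. In that case it is the product of a quadratic Dirichlet $L$-function, taken from a finite set, and the $L$-function of a newform of weight $2k-1$.

The next estimate is standard. We prove it because we cannot afford to lose any unbounded factor.

\begin{lemma}\label{lem:L1}
We have $\displaystyle\cL_f\asymp\frac1{\log k}\exp\Big(\sum_{p\leq k}\frac{|\lambda_f(p)|^2}p\Big)$.
\end{lemma}

\begin{proof}
Every nontrivial zero $\rho$ of $L(s,\Ad f)$ satisfies $|1-\rho|\gg1/\log k$. This follows from the classical zero-free region \cite[Chapter 5]{IK} and the absence of exceptional zeros. The latter is proved in \cite{GHL} in the cuspidal case, and in \cite{HR} for the degree two factor in the other case.

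For real $1\leq s\leq2$, the Hadamard product gives
\[
\frac{L'}L(s,\Ad f)=\sum_\rho\frac{s-\re\rho}{|s-\rho|^2}+O(\log k).
\]
At $s_1=1+1/\log k$, the left side is $O(\log k)$ by Deligne's bound, and hence so is the sum. For $1\leq s\leq s_1$ we have $|s_1-\rho|\ll|s-\rho|$. So each term of the sum at $s$ is nonnegative and at most a constant times the same term at $s_1$. Therefore $L'/L\ll\log k$ on $[1,s_1]$, and
\[
\log\cL_f=\log L(s_1,\Ad f)+O(1)=\sum_{p\leq k}\frac{|\lambda_f(p)|^2-1}p+O(1).\qedhere
\]
\end{proof}

\subsection{Sieve bounds and weak subconvexity}
Let $b$ be any multiplicative function with $0\leq b\leq\sigma_0$. For $x\geq2$,
\begin{equation}\label{eq:shiu}
\sum_{n\leq x}b(n)^2\ll\frac x{\log x}\exp\Big(\sum_{p\leq x}\frac{b(p)^2}p\Big),\qquad
\sum_{n\leq x}\frac{b(n)^2}n\gg\exp\Big(\sum_{p\leq x}\frac{b(p)^2}p\Big).
\end{equation}
The first bound is a case of Shiu's theorem \cite{Shiu}. For the second, give weight $b(n)^2/n$ to each squarefree $n$ composed of primes up to $x^{1/20}$. The weighted mean of $\log n$ is at most $\frac15\log x+O(1)$, so a positive proportion of the total weight lies on $n\leq x$.

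\begin{proposition}[{Holowinsky \cite[Theorem 2]{Ho}}]\label{prop:sieve}
For a fixed integer $j\geq1$ and large $x$, uniformly in $b$,
\[
\sum_{n\leq x}b(n)b(n+j)\ll\frac x{(\log x)^{2-\varepsilon}}\exp\Big(2\sum_{p\leq x}\frac{b(p)}p\Big).
\]
\end{proposition}

Soundararajan \cite[Theorem 1]{So} proved that an entire automorphic $L$-function of fixed degree, which satisfies the Ramanujan conjecture and has analytic conductor $C$, is $O(C^{1/4}(\log C)^{-1+\varepsilon})$ at the central point. Let $\chi$ be a character modulo $q^2$. We apply his theorem to $L(s+it,\Ad f\otimes\chi)$, or to its degree two factor if $f$ has complex multiplication. This gives
\begin{equation}\label{eq:weak}
L(\tfrac12+it,\Ad f\otimes\chi)\ll(1+|t|)^2\frac{k^{1/2}}{(\log k)^{1-\varepsilon}}.
\end{equation}

\section{Summation formulas}

\subsection{Averaging over horocycles}
The following theorem is proved in Section \ref{sec:horo}.

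\begin{theorem}\label{thm:horo}
Fix $q$ and a continuous function $w$ on $(0,\infty)$ with $w(v)\ll\min(v,v^{-1})^{1/2}$. As $k\to\infty$, uniformly in $f$ and in $g\in\cS_q(f)$,
\[
\int_0^\infty C_g(v)w(v)\frac{dv}v=\|g\|^2\Big(\int_0^\infty w(v)\frac{dv}v+o(1)\Big).
\]
\end{theorem}

\subsection{Poisson summation}
Fix $t\in\Q_{>0}$ and periodic functions $\alpha_1,\alpha_2$ on $\Q$, and put
\[
\theta_i(\tau)=\sum_{x\in\Q}\alpha_i(x)e(tx^2\tau).
\]
Write $\mathfrak m$ for the mean of a periodic function per unit Lebesgue measure. For the quadratic form $tx^2$ we have $\cM=\mathfrak m/(2\sqrt t)$. Set
\[
A_\pm=\cM_x\,\alpha_1(x)\overline{\alpha_2(\pm x)}.
\]

\begin{lemma}[{compare \cite{N1}}]\label{lem:poisson}
There is a periodic function $\beta$ on $\Q^2$, with $\beta(0,0)=A_+$ and $\mathfrak m(\beta)=tA_-$, such that
\[
v^{1/2}\theta_1(\tau)\overline{\theta_2(\tau)}=\sum_{c,d\in\Q}\beta(c,d)\exp\big(-\pi t|c\tau+d|^2/v\big).
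\]
\end{lemma}

\begin{proof}
Put $\Phi(c,y)=\alpha_1(\frac{y+c}2)\overline{\alpha_2(\frac{y-c}2)}$. Multiplying out the two series gives
\[
\theta_1\overline{\theta_2}=\sum_{c,y\in\Q}\Phi(c,y)\,e(tcyu)\,e^{-\pi tv(c^2+y^2)}.
\]
Apply Poisson summation in $y$, and call the dual variable $td$. Since
\[
\int_\R e\big(t(cu+d)y\big)e^{-\pi tvy^2}dy=(tv)^{-1/2}e^{-\pi t(cu+d)^2/v},
\]
we obtain the stated expansion with
\[
\beta(c,d)=t^{-1/2}\,\mathfrak m_y\big(\Phi(c,y)e(-tdy)\big).
\]
In particular $\beta(0,0)=\frac12t^{-1/2}\mathfrak m(\alpha_1\overline{\alpha_2})=A_+$. Fourier inversion gives $\mathfrak m_d\,\beta(c,d)=t^{1/2}\Phi(c,0)$, and the mean of this over $c$ is $tA_-$.
\end{proof}

\section{Asymptotic evaluation of the restriction norm}

\begin{proposition}\label{prop:decor}
Fix $q$, and let $\theta_1,\theta_2$ be as above. As $k\to\infty$, uniformly in $f$ and in $g_1,g_2\in\cS_q(f)$,
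\[
\langle g_1\theta_1,g_2\theta_2\rangle=(A_++A_-)\langle g_1,g_2\rangle+o(\|g_1\|\|g_2\|).
\]
\end{proposition}

\begin{proof}
By polarization we may take $g_1=g_2=g$ and $\|g\|=1$. Enlarge $q$ so that $\beta$ is invariant under $\Gamma(q)$. The term $(c,d)=(0,0)$ in Lemma \ref{lem:poisson} contributes $A_+$. Let $\Psi$ be the sum of the other terms.

A nonzero vector in $\Q^2$ can be written as $(0,j)\gamma$, with $j\in\Q_{>0}$ and $\gamma\in SL_2(\Z)$. Here $j$ is unique, and $\gamma$ is unique up to multiplication on the left by the group $U$ of integral upper triangular unipotent matrices. Thus
\[
\Psi(\tau)=\sum_{\gamma\in U\backslash SL_2(\Z)}\im(\gamma\tau)\,w_\gamma(\im\gamma\tau),\qquad
w_\gamma(v)=\frac1v\sum_{j>0}\beta\big((0,j)\gamma\big)e^{-\pi tj^2/v}.
\]
The function $w_\gamma$ depends only on $\gamma$ modulo $q$. Since $\beta$ is bounded and $j$ runs through a lattice, we have $w_\gamma(v)\ll\min(v,v^{-1})^{1/2}$.

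By unfolding, the mean value of $\Psi|g|^2v^k$ equals
\[
\frac6\pi\avg_{\gamma\in SL_2(\Z)/\Gamma(q)}\int_0^\infty C_{g|\gamma^{-1}}(v)\,w_\gamma(v)\frac{dv}v.
\]
Each $g|\gamma^{-1}$ is a unit vector in $\cS_q(f)$. By Theorem \ref{thm:horo}, the last expression tends to
\[
\frac6\pi\avg_\gamma\int_0^\infty w_\gamma(v)\frac{dv}v
=\frac1t\sum_{j>0}\frac6{\pi^2j^2}\avg_\gamma\beta\big((0,j)\gamma\big).
\]
The primitive vectors of $\Z^2$ have density $6/\pi^2$, and they are equidistributed among the primitive classes modulo $q$. Hence the sum over $j$ equals $\mathfrak m(\beta)=tA_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The form $F^+=\frac12(F+F^\iota)$ has the same restriction to $\cH_W$ as $F$. It is either zero or an eigenform for the lattice $L\cap\iota L$, attached to the same $f$. Since $\iota$ acts as a unitary involution,
\[
2\langle F^+,F^+\rangle=\langle F,F\rangle+\langle F,F^\iota\rangle.
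\]
So it is enough to prove that $N_W(F)\to2$ when $\iota L=L$ and $h_{\iota x}=h_x$ for all $x$.

Write $V=W\oplus\Q e$ with $e\perp W$, and put $t=Q(e)$. The theta coefficients of $\phi^W$ are
\begin{equation}\label{eq:restrict}
h^W_y(\tau)=\sum_{x\in\Q}h_{y+xe}(\tau)\,e(tx^2\tau),\qquad y\in W.
\end{equation}
Fix $d$, and let $\tilde h_x$ be the theta coefficients of $\phi|\gamma_d$. They lie in $\cS_{qd^2}(f)$ and have norm $O_d(\|\phi\|)$. The coefficients $\tilde h^W_y$ of $\phi^W|\gamma_d$ are obtained from them by the same formula \eqref{eq:restrict}.

Split the sums over $x$ into residue classes. This writes $\tilde h_y^W$ and $h_y^W$ as sums of $O_d(1)$ products $g\theta$, where $g\in\cS_{qd^2}(f)$ and $\theta$ comes from a fixed finite set of unary theta series. Proposition \ref{prop:decor} now gives
\[
\langle\tilde h_y^W,h_y^W\rangle=\cM_x\langle\tilde h_{y+xe},h_{y+xe}+h_{y-xe}\rangle+o(\|\phi\|^2).
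\]
By assumption $h_{y-xe}=h_{y+xe}$. Applying $\cM_y$ and using \eqref{eq:ip} for both $W$ and $V$, we find that for each fixed $d$,
\begin{equation}\label{eq:termwise}
\langle\phi^W|\gamma_d,\phi^W\rangle=2\langle\phi|\gamma_d,\phi\rangle+o(\|\phi\|^2).
\end{equation}
The case $d=1$ shows that $\|\phi^W\|\ll\|\phi\|$.

Apply Theorem \ref{thm:norm} to $L$, and also to $L\cap W$, which has rank $r-1\geq1$. Use \eqref{eq:termwise} for $d\leq D$ and Lemma \ref{lem:decay} for $d>D$. For each fixed $D$ this gives
\[
\frac{|\langle F|_W,F|_W\rangle-2\langle F,F\rangle|}{c_\ell\|\phi\|^2}
\ll o(1)+\sum_{d>D}\big(\epsilon_d(L)+\epsilon_d(L\cap W)\big).
\]
As $D$ is arbitrary, the left side tends to $0$. Finally, $c_\ell\|\phi\|^2\ll\langle F,F\rangle$ by Theorem \ref{thm:norm}.
\end{proof}

\section{Proof of Theorem \ref{thm:codim}}

By Theorem \ref{thm:norm}, $N_W(F)\asymp\|\phi^W\|^2/\|\phi\|^2$. The coefficients of $\phi^W$ are
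\[
h_y^W=\sum_{x\in W^\perp}h_{y+x}\,e(Q(x)\tau),
\]
and $\|\phi^W\|^2$ is the mean value of the $SL_2(\Z)$-invariant function $v^{k+c/2}\cM_y|h^W_y|^2$. Theta series are bounded on the standard fundamental domain. Therefore
\[
\|\phi^W\|^2\ll\sum_{x\in L^\#/L}\int_{1/2}^\infty C_{h_x}(v)\,v^{c/2-1}\frac{dv}v.
\]

For $c\geq3$, use \eqref{eq:mellin} with $s=c/2-1$. By Lemma \ref{lem:coeff}, the right side is then $O(\|\phi\|^2k^{c/2-1}/\cL_f)$. For $c=2$, use \eqref{eq:mellin} with $s=1/\log k$, noting that $v^s\gg1$ for $v\geq\frac12$. By Lemmas \ref{lem:coeff} and \ref{lem:L1}, the right side is
\[
\ll\frac{\|\phi\|^2}{\cL_f}\sum_{n\geq1}\frac{b(n)^2}{n^{1+1/\log k}}
\ll\frac{\|\phi\|^2}{\cL_f}\exp\Big(\sum_{p\leq k}\frac{|\lambda_f(p)|^2}p\Big)\ll\|\phi\|^2\log k.
\]

Now let $L$ be unimodular. We may take $q=1$ and $h_x=f$ for $x\in L$. Then $h_0^W=f\theta$, where $\theta$ is the theta series of $L\cap W^\perp$. Choose $v_0\geq1$ so that $|\theta|\geq\frac12$ for $v\geq v_0$. For $g=f$ we have $|a(n)|^2=\zeta(2)\|f\|^2\lambda_f(n)^2/\cL_f$. Also $\int_{k/2}^\infty G_k(x)\,dx/x\gg1$. So \eqref{eq:C} gives
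\[
\frac{\|\phi^W\|^2}{\|\phi\|^2}\gg\frac1{\|f\|^2}\int_{v_0}^\infty C_f(v)v^{c/2-1}\frac{dv}v
\gg\frac1{\cL_f}\sum_{n\leq k/(8\pi v_0)}\frac{\lambda_f(n)^2}n\Big(\frac kn\Big)^{c/2-1}.
\]
For $c\geq3$, keep only the term $n=1$. For $c=2$, apply the second bound in \eqref{eq:shiu} and Lemma \ref{lem:L1}.\qed

\section{Proof of Theorem \ref{thm:norm}}

We first express the norm through Fourier--Jacobi coefficients. Put $y=\Delta/v$. The Heisenberg group acts on $\cH_V$ by
\[
(\tau,z,\tau')\mapsto\big(\tau,\ z+\xi\tau+\xi',\ \tau'+(\xi,z)+Q(\xi)\tau+s\big),\qquad\xi,\xi'\in V_\R,\ s\in\R.
\]
Its orbits are the sets on which $\tau$ and $y$ are constant. This group is the unipotent radical of a rational parabolic subgroup, so its orbits have compact image in the arithmetic quotient. It is also a horospherical subgroup for the flow $(\tau,z,\tau')\mapsto(\tau,\sqrt y\,z,y\tau')$.

Since $r\geq1$, the Lie algebra of $O(2,r+2)$ is simple, and the flow is mixing. It follows that for each $\tau$ these compact orbits equidistribute as $y\to0$; see \cite[Proposition 2.2.1]{KM}. Apply this to the bounded continuous function $F_\phi\overline{F_{\phi'}}\Delta^\ell$, and average over $\tau$ by dominated convergence. The result is
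\begin{equation}\label{eq:limit}
\langle F_\phi,F_{\phi'}\rangle=\lim_{y\to0}y^\ell\sum_{m\geq1}e^{-4\pi my}\langle\phi_m,\phi'_m\rangle,
\end{equation}
where $\langle\phi_m,\phi'_m\rangle$ is the mean value of $\phi_m\overline{\phi'_m}v^\ell e^{-4\pi mQ(\im z)/v}$.

\begin{lemma}\label{lem:Vm}
With $\sigma_1$ the sum of divisors function, we have
\[
\langle\phi_m,\phi'_m\rangle=m^{\ell-2}\sum_{d\mid m}\sigma_1(m/d)\,d\,\psi(d)\,\langle\phi|\gamma_d,\phi'\rangle.
\]
\end{lemma}

\begin{proof}
Let $A$ and $B$ run over the integral matrices of determinant $m$, modulo $SL_2(\Z)$ on the left. Formula \eqref{eq:lift} says that
\[
\phi_m(\tau,z)=m^{\ell/2-1}\sum_A(\phi|m^{-1/2}A)(\tau,\sqrt m\,z).
\]
Hence $\langle\phi_m,\phi'_m\rangle=m^{\ell-2}\sum_{A,B}\langle\phi|AB^{-1},\phi'\rangle$.

Let $d$ be the common index of $\Z^2A$ and $\Z^2B$ in their sum $M$. By the elementary divisor theorem, $AB^{-1}\in SL_2(\Z)\gamma_dSL_2(\Z)$. So the corresponding term equals $\langle\phi|\gamma_d,\phi'\rangle$.

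It remains to count the pairs with a given $d$. The lattice $M$ has index $m/d$ in $\Z^2$, so it can be chosen in $\sigma_1(m/d)$ ways. Given $M$, the two sublattices correspond to an ordered pair of complementary free lines in $M/dM$. There are $d\,\psi(d)$ such pairs.
\end{proof}

Insert Lemma \ref{lem:Vm} into \eqref{eq:limit}. The expression under the limit becomes
\[
(4\pi)^{-\ell}\sum_{d\geq1}\frac{\psi(d)}d\langle\phi|\gamma_d,\phi'\rangle\,S(4\pi dy),\qquad
S(x)=x^\ell\sum_{j\geq1}\sigma_1(j)j^{\ell-2}e^{-jx}.
\]
For fixed $\ell$, the function $S$ is bounded on $(0,\infty)$ and tends to $\zeta(2)\Gamma(\ell)$ as $x\to0$. Lemma \ref{lem:decay} and dominated convergence now prove \eqref{eq:norm}. They also give the upper bound $\langle F_\phi,F_\phi\rangle\ll c_\ell\|\phi\|^2$.

For the lower bound, choose an integer $P$, depending only on $L$, such that
\[
\sum_{d>1,\ (d,P)=1}\epsilon_d\leq\tfrac12.
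\]
When $\phi'=\phi$, all terms in \eqref{eq:limit} are nonnegative. Discard those with $(m,P)>1$ and repeat the calculation. With $\delta_P=\prod_{p\mid P}(1-p^{-1})(1-p^{-2})$, we get
\[
\langle F_\phi,F_\phi\rangle\geq c_\ell\,\delta_P\sum_{(d,P)=1}\frac{\psi(d)}d\langle\phi|\gamma_d,\phi\rangle
\geq\tfrac12c_\ell\,\delta_P\|\phi\|^2.
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{thm:horo}}\label{sec:horo}

Normalize $g$ so that $\|g\|=1$. We first deal with very high and very low horocycles.

\begin{lemma}\label{lem:tail}
We have $\displaystyle\int_0^\infty C_g(v)\min(v,v^{-1})^{1/4}\frac{dv}v\ll1$.
\end{lemma}

\begin{proof}
For either sign, $\int_0^\infty G_k(4\pi nv/q)v^{\pm1/4}\,dv/v\ll(k/n)^{\pm1/4}$. By \eqref{eq:C}, the integral in the lemma is therefore
\[
\ll\sum_{n\geq1}\frac{|a(n)|^2}n\min\Big(\frac nk,\frac kn\Big)^{1/4}.
\]
Lemmas \ref{lem:coeff} and \ref{lem:L1}, together with \eqref{eq:shiu}, give
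\[
\sum_{n\leq x}|a(n)|^2\ll x\qquad(k^{1/2}\leq x\leq k^2).
\]
So the range $k^{1/2}\leq n\leq k^2$ contributes $O(1)$. For the remaining $n$, the bound $a(n)\ll(kn)^\varepsilon$ gives a contribution $O(k^{-1/8+\varepsilon})$.
\end{proof}

A function $w$ as in the theorem can be approximated by functions in $C_c^\infty(0,\infty)$, with an error that is an arbitrarily small multiple of $\min(v,v^{-1})^{1/4}$. By Lemma \ref{lem:tail}, we may therefore assume that $w\in C_c^\infty(0,\infty)$.

Define $\eta\geq0$ by
\[
\sum_{p\leq k}\frac{|\lambda_f(p)|^2}p=\eta\log\log k,
\]
so that $\cL_f\asymp(\log k)^{\eta-1}$ by Lemma \ref{lem:L1}. It is enough to treat a sequence of forms, with $k\to\infty$, along which either $\eta\geq\frac14$ throughout or $\eta<\frac14$ throughout.

\subsection*{The case $\eta\geq\frac14$}
By Lemma \ref{lem:coeff}, $D_g(s)$ is a sum of $O(1)$ terms of the form
\[
\frac{E(s)}{\cL_f}\sum_{(m,q)=1}\frac{\chi(m)|\lambda_f(m)|^2}{m^s}
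=\frac{E(s)}{\cL_f}\,\frac{L^{(q)}(s,\chi)L^{(q)}(s,\Ad f\otimes\chi)}{L^{(q)}(2s,\chi^2)}.
\]
Here $\chi$ is a character modulo $q^2$, and the superscript removes the Euler factors at primes dividing $q$. The function $E(s)$ is a Dirichlet series supported on $n\mid q^\infty$, with coefficients $O(\sigma_0(n)^2)$. It is therefore holomorphic and bounded for $\re s\geq\frac12$.

Thus $D_g$ continues to $\re s\geq\frac12$ with polynomial growth, and its only pole there is at $s=1$. By \eqref{eq:weak} and standard bounds for Dirichlet $L$-functions,
\[
D_g(\tfrac12+it)\ll(1+|t|)^4k^{1/2}(\log k)^{-\eta+\varepsilon}.
\]
Let $\widetilde w(s)=\int_0^\infty w(v)v^s\,dv/v$. By \eqref{eq:mellin} and Mellin inversion,
\[
\int_0^\infty C_g(v)w(v)\frac{dv}v
=\frac1{2\pi i}\int_{(1)}\widetilde w(-s)D_g(1+s)\Big(\frac q{4\pi}\Big)^s\frac{\Gamma(k+s)}{\Gamma(k)}\,ds.
\]
Move the contour to $\re s=-\frac12$. The pole at $s=0$ contributes $\widetilde w(0)$, which is the main term. On the new line, $|\Gamma(k+s)|/\Gamma(k)\ll k^{-1/2}$ and $\widetilde w$ decays rapidly. So the remaining integral is $O((\log k)^{-1/4+\varepsilon})$.

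\subsection*{The case $\eta<\frac14$}
Let $\mu_0=v^{-2}\,du\,dv$ and $\mu_g=v^k|g|^2\mu_0$. These two measures have the same total mass on $\Gamma(q)\backslash\HH$. Apply Lemma \ref{lem:tail} to the forms $g|\gamma$ with $\gamma\in SL_2(\Z)$. It shows that $\mu_g$ has mass $O(Y^{-3/4})$ above height $Y$ in each cusp. So the measures $\mu_g$ form a tight family, and it suffices to show that every weak limit $\mu$ equals $\mu_0$.

Fix an integer $j\geq1$ and a function $w_1\in C_c(0,\infty)$. We have $\int_0^\infty G_k(x)\,dx/x=1$. Moreover, for some $\delta>0$, we have $G_k(x)\ll e^{-\delta(k+x)}$ when $x\notin[k/2,2k]$. Insert \eqref{eq:fourier} and apply Cauchy's inequality in $v$. For a constant $B$ depending on $w_1$ and $q$, this gives
\[
\int_0^\infty\!\!\int_0^qw_1(v)\,e\Big(\frac{\pm ju}q\Big)\,d\mu_g
\ll\frac1k\sum_{n\leq Bk}|a(n)a(n+j)|+k^{-1}.
\]
Cauchy's inequality also gives $\sum_{p\leq Bk}b(p)/p\leq\sqrt\eta\log\log k+O(1)$. By Lemma \ref{lem:coeff} and Proposition \ref{prop:sieve}, the right side above is
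\[
\ll\cL_f^{-1}(\log k)^{2\sqrt\eta-2+\varepsilon}\ll(\log k)^{-(1-\sqrt\eta)^2+\varepsilon}\leq(\log k)^{-1/4+\varepsilon}.
\]

Regard $\mu$ as a measure on $\HH$. We have shown that its nonconstant Fourier coefficients in $u$ vanish. So $\mu$ is invariant under the group of horizontal translations. It is also invariant under $\Gamma(q)$, and hence under a different conjugate of this group. Two distinct unipotent one-parameter subgroups generate $SL_2(\R)$, so $\mu$ is a multiple of $\mu_0$. The total masses agree, and therefore $\mu=\mu_0$.\qed

\end{document}
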